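\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\LL}{\mathfrak L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newenvironment{pf}{\noindent Proof: }{\hfill$\square$\par\medskip}

\begin{document}

\title{Constructing nilpotent Galois sections with prescribed local points}
\author{Claude}
\date{Autonomous unpublished manuscript}
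\maketitle

\section{Introduction and outline of the proof}

Let $U$ be a hyperbolic curve over a number field $K$ with absolute Galois group $G$. Rational points and rational cusps of $U$ give sections of $\pi_1(U)\to G$, and Grothendieck's section conjecture predicts that there are no others. A weaker form concerns only {\it Selmer} sections, those that come from a point or a cusp over every completion of $K$. The full group is hard to work with, so one often replaces $\pi_1(U_{\bar K})$ by its maximal nilpotent quotient $\Pi$ of class $n$. This gives an extension
\[
1\to \Pi\to E\to G\to 1 .
\]
A point $x\in U(K_v)$ defines a section $s_x:G_v\to E$ over a decomposition group at $v$, up to conjugation by $\Pi$. The problem treated here is whether, for $n$ large, the sections of $E$ that come from points at all places must come from $K$.

Wickelgren [W] formulated the $n$-nilpotent section conjecture and disproved it for $n=2$ and $\PP^1\setminus\{0,1,\infty\}$, with no local conditions imposed. Hoshi [H] found non-geometric sections of geometrically pro-$p$ quotients, and Sa\"{\i}di [Sa] found them for metabelian quotients over $p$-adic fields.

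Results in the other direction show how restrictive local conditions can be. For $\PP^1\setminus\{0,1,\infty\}$ over $\Q$ and a fixed finite set of bad primes, Kim [K] proved that a unipotent quotient of large class leaves only finitely many $p$-adic points. For proper curves over a field with no CM subfield, Betts and Stix [BS] proved that Selmer sections of the full group give only finitely many points at each finite place. Stix [St] proved that a birationally liftable non-cuspidal section has integral local points outside a set of density zero. Over $p$-adic fields even a small quotient can suffice, by Pop's metabelian birational theorem [P].

We show that for curves of genus zero no class $n$ suffices. In fact the Selmer condition puts no restriction at all on any finite collection of the local points. We know of no earlier construction of non-geometric Selmer sections of these extensions for any $n\ge2$.

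\vskip1em\noindent
{\bf Main Theorem } {\em Let $K$ be a number field, let $U\subset\PP^1_K$ be a nonempty open subset omitting at least three geometric points, and let $n\geq1$. Let $S_0$ be a finite set of places, and choose any $x_v\in U(K_v)$ for $v\in S_0$. Then there are points $x_v\in U(K_v)$ for $v\notin S_0$ and a continuous section $s:G\to E$ such that $s|_{G_v}$ is $\Pi$-conjugate to $s_{x_v}$ for every place $v$.}

\vskip1em\noindent
Remarks: 1) The points at $S_0$ are attained exactly, and may be transcendental.
\newline
2) The group $\Pi$ is the product of its Sylow subgroups $\Pi_\ell$, and one family $(x_v)$ serves all $\ell$ at once. This is the main difficulty.
\newline
3) The $x_v$ may reduce to cusps at infinitely many places. The theorem makes no claim about integral points, about the full group $\pi_1(U)$, or about birational sections.

\vskip1em
Two consequences are proved in subsection 2.3.
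\begin{itemize}
\item For every $n$ there is a continuum of conjugacy classes of Selmer sections of $E$ that come from neither a rational point nor a cusp.
\item The maximal geometrically nilpotent tower of class $n$ over $U$ has a model over $K$ in which every curve has points everywhere locally, while all sufficiently high curves have no rational point.
\end{itemize}

\noindent
{\bf Outline of the proof:} We build $s$ modulo smaller and smaller open subgroups of $\Pi$. Each stage fixes the points $x_v$ at a larger finite set of places, and meets these conditions by ramifying at new places. The Weil bound takes care of large unramified places. This scheme is the one used for Galois representations by Khare, Larsen and Ramakrishna [KLR]. Our auxiliary places are analogues of Ramakrishna's [R], and $x_v$ is close to a cusp at each of them.

There are two kinds of step. The first (Proposition \ref{deepen}) improves the precision at a prime $\ell$ already in use. It is a linear problem whose obstruction is killed by a fixed integer. We absorb that integer by giving up a bounded amount of precision, as in the relative deformation theory of Fakhruddin, Khare and Patrikis [FKP].

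The second (Proposition \ref{newprime}) brings in a new prime $\ell$. The points fixed so far are arbitrary as far as $\Pi_\ell$ is concerned, so there is no approximate solution to start from. Moreover, ramification coming from a cusp can be chosen freely only in the abelianisation, while obstructions occur in all $n$ layers. We write the obstructions as finitely many polynomials in infinitely many Kummer classes. Duality shows that their leading forms are nonsingular at suitable points, and exponential sums then produce a common zero. Equations of this kind describe Kim's Selmer varieties, and the passage from nonsingularity to exponential sums goes back to Birch [B].

\section{The main results}

\subsection{The tools}

We begin with conventions.

\medskip\noindent
1) Choose a coordinate $t$ with $\infty\in U$. Let $P_0,\dots,P_r$ be the geometric cusps, $L$ the Galois extension of $K$ that they generate, and $G_L\subset G$ its Galois group. Let $\chi:G\to\hat\Z^*$ be the cyclotomic character. We fix a generator of $\hat\Z(1)$, so that Kummer cocycles $\kappa_a$ take values in $\hat\Z$. At a finite place $v$ we write $I_v$ for inertia, $\sigma_v$ for a Frobenius lift and $\pi_v$ for a uniformiser. The set $S_U$ consists of the infinite places, those ramified in $L$, and those above which the $P_i$ are not integral or do not have distinct reductions. As usual $G_S$ is the Galois group of the maximal extension of $K$ unramified outside $S$.

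\medskip\noindent
2) Let $b:G\to E$ be the section given by $\infty$. For $1\le i\le r$ the parameter $t-P_i$ gives a tangential section $b_i:G_L\to E$ and an inertia generator $\gamma_i\in\Pi$, with $b_i(g)\gamma_ib_i(g)^{-1}=\gamma_i^{\chi(g)}$. The group $\Pi$ is the free profinite nilpotent group of class $n$ on $\gamma_1,\dots,\gamma_r$, and $G_L$ acts on its $j$th lower central quotient by $\chi^j$. Put $E_\ell=E/\prod_{\ell'\ne\ell}\Pi_{\ell'}$. A section of $E$ is a family of sections of the $E_\ell$, and conjugacy can be tested one $\ell$ at a time. We write $\sim$ for $\Pi$-conjugacy.

\medskip\noindent
3) Let $\LL$ be the lattice spanned by the logarithms of the elements of the discrete group $\langle\gamma_1,\dots,\gamma_r\rangle$ in its Malcev Lie algebra. Put $X_i=\log\gamma_i$ and $\LL_\ell=\LL\otimes\Z_\ell$. The latter is spanned by $\log\Pi_\ell$, so $E$ acts on it. By the Campbell--Hausdorff formula there is an integer $a_\ell\ge0$ such that $\Pi_\ell(k)=\exp(\ell^k\LL_\ell)$ is an open characteristic subgroup of $\Pi_\ell$ for $k\ge a_\ell$, and $\exp$ gives equivariant isomorphisms
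\begin{equation}\label{linear}
\ell^k\LL_\ell/\ell^{k'}\LL_\ell\simeq\Pi_\ell(k)/\Pi_\ell(k')\qquad(a_\ell\le k\le k'\le 2k-a_\ell).
\end{equation}
For $\ell>n$ we take $a_\ell=0$. In that case $\LL_\ell$ is the free nilpotent Lie algebra on the $X_i$, by Lazard's correspondence.

\medskip\noindent
4) A {\it level} is a subgroup
\[
N=\prod_{\ell\le B}\Pi_\ell(k_\ell)\times\prod_{\ell>B}\Pi_\ell,\qquad k_\ell\ge\max(a_\ell,1).
\]
Suppose that $v\notin S_U$ has residue characteristic $>B$. A section of $E/N$ is {\it unramified} at $v$ if it agrees with $b$ on $I_v$.

\begin{fact}\label{local}
(a) If $v\notin S_U$ and $v\nmid\ell$, then $b(I_v)$ centralises $\Pi_\ell$, and $b_i=b$ on $I_v$ as maps to $E_\ell$.

(b) If in addition $G_v\subset G_L$ and $m>0$, then for $x=P_i+\pi_v^m$ we have $s_x\sim\gamma_i^{m\kappa_{\pi_v}}b_i$ in $E_\ell$.

(c) For every $v$ and every level $N$, the class of $s_x$ modulo $N$ is a locally constant function of $x\in U(K_v)$.

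(d) For every level $N$ there is a finite set $S(N)$ such that, for $v\notin S(N)$, every unramified section $G_v\to E/N$ comes from a point of $U(K_v)$.
\end{fact}
\begin{pf}
Parts (a) and (b) are specialisation of the tame fundamental group and Abhyankar's lemma; see [GM] and [D, \S15]. Part (c) is the implicit function theorem. In (d), the section defines a geometrically connected cover of $U_{K_v}$, and it comes from $x$ exactly when $x$ lifts to a $K_v$-point of that cover. The cover is an unramified twist of one with good reduction. Its genus and its number of cusps depend only on $N$. So the Weil bound and Hensel's lemma give a point once the residue field is large.
\end{pf}

We take $S(N)$ to contain $S_U$ and the places above primes $\le B$.

For $S$ finite and $S\subset R$, consider the complex of normalised continuous cochains
\[
C^a_{R,S}(M)=C^a(G_R,M)\oplus\bigoplus_{v\in S}C^{a-1}(G_v,M),
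\]
with $d(\eta,(\eta_v))=(d\eta,(\eta|_{G_v}-d\eta_v))$. Suppose we wish to lift a homomorphism from $G_R$ through an extension with abelian kernel $M$, matching given local lifts at $S$ up to conjugation by $M$. A set-theoretic lift gives a $2$-cocycle of this complex, namely its factor set together with its differences from the local lifts. Solutions correspond to trivialisations of that cocycle.

\begin{fact}\label{PT}
Let $S$ be a finite set containing the places above $\ell$ and $\infty$. Let $M$ be a finite $G_S$-module of $\ell$-power order, and put $M^*=\Hom(M,\mu_{\ell^\infty})$.

(a) The group $H^2(C_{S,S}(M))$ is dual to the finite group $H^1(G_S,M^*)$.

(b) Let $Q$ be a finite set of places disjoint from $S$. For $v\in Q$ let $X_v\in M$ be an element on which $G_v$ acts by $\chi$, and put $\lambda_v(\phi)=\phi(\sigma_v)(X_v)$. If a $2$-cocycle $\zeta$ corresponds to the functional $\sum m_v\lambda_v$, then $\zeta=d(\eta,(\eta_v))$ in $C_{S\cup Q,S}(M)$, where $\eta|_{I_v}=\pm m_v\kappa_{\pi_v}X_v$ for $v\in Q$.
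\end{fact}
\begin{pf}
Part (a) is Poitou--Tate duality [N, Chapter 5]. For (b), extend $\zeta$ to $C_{S\cup Q,S\cup Q}$ by trivialising it on each $G_v/I_v$, $v\in Q$. Up to sign, $\lambda_v$ is the local pairing with $\kappa_{\pi_v}X_v$. After subtracting $\pm m_v$ times these local classes, we have a functional on $H^1(G_{S\cup Q},M^*)$ that kills the classes unramified at $Q$. By local duality it is a sum of pairings with unramified local classes at $Q$. Subtract those as well, and apply (a) to $S\cup Q$.
\end{pf}

The {\it strength} of a form is the least number of terms needed to write it as a sum of products of two forms of positive degree.

\begin{fact}\label{bias}
Let $2\le j<\ell$ and $\delta>0$. There is an integer $h(\ell,j,\delta)$ with the following property. If $f$ is a polynomial of degree at most $j$ on a finite-dimensional $\F_\ell$-space, and the mean of $e^{2\pi if/\ell}$ has absolute value at least $\delta$, then the degree $j$ part of $f$ has strength at most $h(\ell,j,\delta)$.
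\end{fact}
\begin{pf}
Let $\Theta$ be the $j$-fold difference of $f$, a multilinear form. Weyl differencing shows that the mean of $e^{2\pi i\Theta/\ell}$ is at least $\delta^{2^j}$. Partition rank is bounded in terms of analytic rank ([J], [M]). That is, $\Theta$ is a sum of a bounded number of products of two multilinear forms in complementary nonempty sets of variables. Restrict to the diagonal and divide by $j!$.
\end{pf}

We now enlarge $S_0$. For each $i=1,\dots,r$ we add two places outside $S_U\cup S_0$ that split completely in $L$ and have different residue characteristics, and we put $x_v=P_i+\pi_v$ at both. These $2r$ distinct places will be called the {\it witnesses}. Their purpose is to force a large image.

\begin{definition}\label{approx}
An {\em approximate solution} consists of a level $N$, a section $\rho:G\to E/N$, a finite set $S\supset S_0$, and points $x_v\in U(K_v)$ for $v\in S$ extending the given ones, such that
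\begin{itemize}
\item $\rho|_{G_v}\sim s_{x_v}$ modulo $N$ for $v\in S$;
\item $\rho|_{G_v}$ comes from some point of $U(K_v)$ for every other $v$.
\end{itemize}
\end{definition}

The second condition allows us to enlarge $S$ at will. Given an approximate solution, we define the open subgroups
\[
\cD_i=\{g\in G_L:\rho(g)=b_i(g)\hbox{ in }E/N\}.
\]
Let $G_\infty=G_L\cap\ker\chi$. Let $\cV$ be the group of $g\in G_L$ such that $b(g)$ centralises $\Pi$ and $b_i(g)=b(g)$ for all $i$. It is normal in $G_L$ and contained in $G_\infty$. On $\cV$ the map $u(g)=\rho(g)b(g)^{-1}$ is a homomorphism to $\Pi/N$, and it satisfies
\[
u(g'gg'^{-1})=\rho(g')u(g)\rho(g')^{-1}\qquad(g'\in G_L).
\]
Write $\cW$ for its kernel and $\cI/N$ for its image.

In the next two lemmas, a {\it bounded} integer is a positive integer with an upper bound depending only on $K$, $U$ and $n$. In particular the bound does not depend on $\ell$ or on the approximate solution.

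\begin{lemma}\label{index}
Let $w$ be the number of roots of unity in $L$. The image of $\cI$ in $\Pi^{ab}$ contains $w\Pi^{ab}$. The indices $[\Pi:\cI]$ and $[G_L:G_\infty\cD_i]$ are bounded.
\end{lemma}
\begin{pf}
We prove the first assertion one prime at a time. It is trivial for $\ell>B$. For $\ell\le B$, define $\cV_\ell\supset\cV$ as above with $E_\ell$ in place of $E$. The $\ell$-component of $u$ extends to $\cV_\ell$ by the same formula.

Take a witness $v\nmid\ell$ for $P_i$, and $\tau\in I_v$ with $\kappa_{\pi_v}(\tau)=1$ in $\Z_\ell$. By Fact \ref{local}, $\tau\in\cV_\ell$, and $u(\tau)=\gamma_i$ in the abelianisation of $\Pi_\ell/\Pi_\ell(k_\ell)$. For $g\in G_L$, the commutator $g\tau g^{-1}\tau^{-1}$ lies in $\cV_\ell\cap G_\infty$ and maps to $\gamma_i^{\chi(g)-1}$. For each $\ell'$ the image of $G_\infty$ in $G_L/\cV_{\ell'}$ is pro-$\ell'$. Hence the pro-$\ell$ part of the commutator lies in $\cV$, and it has the same image. The numbers $\chi(g)-1$ generate $w\Z_\ell$, which proves the first assertion.

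Taking commutators shows that $\cI$ contains $w^j$ times the $j$th lower central quotient of $\Pi$. So $[\Pi:\cI]$ is bounded.

Finally, let $G_L$ act on $\Pi/N$ by $z\mapsto\rho(g)zb_i(g)^{-1}$. The stabiliser of $1$ is $\cD_i$, and the orbits of $\cV$ are the cosets of $\cI$. Thus $[G_L:\cV\cD_i]\le[\Pi:\cI]$.
\end{pf}

Let $\ell\le B$, and suppose that $\Pi_\ell(k_\ell)$ acts trivially on $M=\LL_\ell/\ell^m\LL_\ell$. Then $G$ acts on $M$ through $\rho$, and $\cD_i$ acts on $X_i$ by $\chi$. A class $\phi\in H^1(G,M^*)$ therefore gives homomorphisms
\[
\phi_i:\cD_i\to\Q_\ell/\Z_\ell,\qquad \phi_i(g)=\phi(g)(X_i).
\]

\begin{lemma}\label{detect}
There is a positive integer $C$, depending only on $K$, $U$ and $n$, that kills every $\phi$ for which $\phi_1=\dots=\phi_r=0$.
\end{lemma}
\begin{pf}
We may multiply $\phi$ by bounded integers a bounded number of times. In particular it is enough to treat its restriction to $G_L$.

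Choose $u_i\in\cI$ congruent to $\gamma_i^w$ modulo commutators. Modulo longer brackets we have
\[
(\Ad\,u_{i_1}-1)\cdots(\Ad\,u_{i_a}-1)X_i=w^a[X_{i_1},[\dots,[X_{i_a},X_i]\dots]].
\]
An element $g\in\cV$ acts on $M$ by $\Ad\,u(g)$. Two things follow. First, the $X_i$ generate a $\cV$-submodule of bounded index in $M$. Second, a bounded integer carries $(M^*)^{\cV}$ into the dual of the abelianised quotient $(\Z/\ell^m)(1)^r$ of $M$.

The group $\cW$ acts trivially on $M^*$ and lies in every $\cD_i$. So $\phi(\cW)$ is a $G_L$-submodule that annihilates all the $X_i$. By the first observation we may assume that $\phi$ is inflated from $G_L/\cW$.

We claim that $G_\infty/\cW$ has a $G_L$-stable series of length at most $3n$ with abelian quotients, on each of which $G_L$ acts by some $\chi^j$ with $1\le j\le n$. Indeed, $\cV/\cW$ embeds in $\Pi/N$. The kernel of $G_\infty/\cV\to\mathrm{Aut}(\Pi)$ embeds in $\Pi^r$ by $g\mapsto(b_i(g)b(g)^{-1})_i$. On these two groups use the lower central series of $\Pi$. Filter the image in $\mathrm{Aut}(\Pi)$ by triviality modulo the terms of that series. Its $j$th quotient embeds in $\Hom(\mathrm{gr}^1\Pi,\mathrm{gr}^{j+1}\Pi)$, on which $G_L$ acts by $\chi^j$. This proves the claim.

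The module $M^*$ has a filtration with characters $\chi^{1-j'}$, $1\le j'\le n$. Hence $H^1(G_\infty/\cW,M^*)$ has a filtration of bounded length with characters $\chi^{-e}$, $1\le e<2n$. Each group $H^0(G_L,\Q/\Z(e))$ is finite, so the $G_L$-invariants of $H^1(G_\infty/\cW,M^*)$ are killed by a bounded integer. We may thus assume that $\phi$ comes from $H^1(G_L/G_\infty,(M^*)^{G_\infty})$.

By the second observation we may further assume that $\phi$ is represented by a homomorphism $(\psi_1,\dots,\psi_r):G_L/G_\infty\to(\Z/\ell^m)^r$. The hypothesis says that $\psi_i(\cD_i)=0$. Lemma \ref{index} finishes the proof.
\end{pf}

Put $c_\ell=\mathrm{ord}_\ell(C)$. By Lemma \ref{index} there is a constant $C_1$ such that $\chi(\cD_i)$ has index at most $C_1$ in $\Z_\ell^*$ for every prime $\ell$, including $\ell>B$. Let $\beta_\ell\ge0$ be the least integer for which
\[
\Big\{z\in\Z_\ell^*:\ \mathrm{ord}_\ell\prod_{j=1}^n(z^j-1)>\beta_\ell\Big\}
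\]
has Haar measure less than $1/(2C_1)$. Fix $B_0\ge\max(2,n,[L:K])$ such that $c_\ell=\beta_\ell=0$ for $\ell>B_0$.

\begin{definition}
An element $g\in G$ is {\em $\ell$-nice} if $\mathrm{ord}_\ell\prod_{j=1}^n(\chi(g)^j-1)\le\beta_\ell$. A level is {\em deep} if $B\ge B_0$ and
\[
k_\ell\ge 2(c_\ell+\beta_\ell)+a_\ell+1\qquad\hbox{for all }\ell\le B.
\]
\end{definition}
For $\ell>B_0$ the last condition says only that $k_\ell\ge1$.

\begin{lemma}\label{places}
Fix an approximate solution with $S\supset S(N)$ and $\rho$ unramified outside $S$, and fix any prime $\ell$. The $\ell$-nice elements of $\cD_i$ generate $\cD_i$. There are disjoint sets $T_1,\dots,T_r$ of places outside $S$, with choices of $G_v\subset\cD_i$ and of $\ell$-nice $\sigma_v$ for $v\in T_i$, such that every nonempty open set of $\ell$-nice elements of $\cD_i$ contains $\sigma_v$ for infinitely many $v\in T_i$.
\end{lemma}
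\begin{pf}
The nice elements form an open subset of $\cD_i$ of relative measure greater than $1/2$, so they generate it. List a countable base for each of these $r$ open sets, repeating each member infinitely often. For each entry of the list, the Chebotarev theorem gives a new place with a Frobenius lift in it. Its inertia group lies in $\cD_i$, since $\rho$ and $b_i$ are unramified there.
\end{pf}

We write $T=\bigcup T_i$.

\begin{prop}\label{deepen}
Given an approximate solution of deep level and a prime $\ell\le B$, there is one in which $k_\ell$ is increased by $1$ and all the points already fixed are retained. Its $\ell$-component agrees with the old one modulo $\Pi_\ell(k_\ell-c_\ell)$, and its other components are unchanged.
\end{prop}
\begin{pf}
Write $k,c,\beta$ for $k_\ell,c_\ell,\beta_\ell$, and $N'$ for the new level. Enlarge $S$ to contain $S(N)$, $S(N')$ and the ramification of $\rho$. Then choose the sets $T_i$.

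Conjugate each $s_{x_v}$, $v\in S$, so that it lifts $\rho|_{G_v}$. With these local lifts, consider the problem of lifting the $\ell$-component of $\rho$, unramified outside $S$, through each of the maps
\[
E_\ell/\Pi_\ell(k+c+1)\to E_\ell/\Pi_\ell(k),\qquad
E_\ell/\Pi_\ell(k+1)\to E_\ell/\Pi_\ell(k-c).
\]
By (\ref{linear}), both kernels are identified with $M=\LL_\ell/\ell^{c+1}\LL_\ell$. The first extension maps to the second, and the induced map on kernels is multiplication by $\ell^c$. So the obstruction for the second problem lies in $\ell^cH^2(C_{S,S}(M))$.

For $v\in T_i$ take $X_v=X_i$ in Fact \ref{PT}, so that $\lambda_v(\phi)=\phi_i(\sigma_v)$. By Lemmas \ref{places} and \ref{detect}, the common kernel of the $\lambda_v$ is killed by $\ell^c$. Their span therefore contains the obstruction. Fact \ref{PT} gives a finite set $Q\subset T$ and a section $\rho'$ of $E_\ell/\Pi_\ell(k+1)$ that solves the second problem at $S$ and is unramified outside $S\cup Q$. For $v\in Q\cap T_i$, it agrees on $I_v$ with
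\[
z_v=\gamma_i^{m_v\ell^{k-c}\kappa_{\pi_v}}b_i
\]
for some integer $m_v$.

We claim that $\rho'|_{G_v}\sim z_v$. Since $G_v\subset\cD_i$, the two sections agree modulo $\Pi_\ell(k-c)$. They therefore differ by an unramified cocycle with values in $\ell^{k-c}\LL_\ell/\ell^{k+1}\LL_\ell$. The operator $\prod_{j=1}^n(\sigma_v-\chi(\sigma_v)^j)$ kills $\LL_\ell$, and $\sigma_v$ is nice, so $(\sigma_v-1)\LL_\ell\supset\ell^\beta\LL_\ell$. The cocycle is thus a coboundary in $\ell^{k-c-\beta}\LL_\ell/\ell^{k+1}\LL_\ell$. As the level is deep, (\ref{linear}) applies to this module, and the claim follows.

Put $x_v=P_i+\pi_v^m$. Here $m>0$ is chosen $\ell$-adically close to $m_v\ell^{k-c}$ and highly divisible by every other prime $\ell'\le B$. By Fact \ref{local}(b), $s_{x_v}$ matches $z_v$ at $\ell$. At each $\ell'$ it matches $b_i$, which equals $\rho$ on $G_v$. Add $Q$ to $S$. The remaining places are covered by Fact \ref{local}(d).
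\end{pf}

We turn to the second kind of step. Fix an approximate solution of deep level, and let $\ell$ be the least prime greater than $B$. Let $N'$ be the level obtained by adding $k_\ell=1$. Enlarge $S$ as in the last proof, and choose the $T_i$ for this $\ell$.

Let $\Omega$ be the Galois closure over $K$ of the compositum of $L(\mu_\ell)$ with the fixed fields of the $\cD_i$. It is unramified outside $S$. The actions of $G_L$ on $\Pi/N$ used in Lemma \ref{index} are by translations composed with automorphisms that are scalar on the abelianisation. Their images have no prime factor greater than $B$ in their orders. Hence $\ell\nmid[\Omega:K]$.

We identify $\Pi_\ell/\Pi_\ell(1)$ with the free nilpotent $\F_\ell$-Lie algebra $\g=\g_1\oplus\dots\oplus\g_n$ on the $X_i$, with Campbell--Hausdorff product $*$. Through $b$, the group $G$ acts on $\g$ by filtered automorphisms. It also acts by the associated graded automorphisms, and we call this the {\it graded action}. Each $\g_j$ is a $G$-module in this way, and $G_L$ acts on it by $\chi^j$.

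For $v\in T$, the order of $\chi(\sigma_v)$ modulo $\ell$ exceeds $n$. So for $2\le j\le n$,
\begin{equation}\label{acyclic}
H^\bullet(G_v,\g_j)=0,\qquad H^\bullet(G_v/I_v,\g_j(-1))=0 .
\end{equation}
By the localisation sequence, allowing ramification at such places does not change the global cohomology of $\g_j$. Consequently, for finite $S'$ with $S\subset S'\subset S\cup T$,
\begin{equation}\label{same}
H^\bullet(C_{S',S'}(\g_j))\simeq H^\bullet(C_{S\cup T,S}(\g_j))\qquad(2\le j\le n).
\end{equation}

\begin{lemma}\label{span}
Let $S'$ be as above and $1\le j\le n$. Let $y:G_{S'}\to\g/\g_{>j}$ be a nonabelian cocycle for the graded action. Assume that $y$ is surjective on $G_\Omega$, or else that $j=1$ and $y=0$. Let $M$ be $\g/\g_{>j}$ with the graded action twisted by $\Ad\,y$. Then every $2$-cocycle of $C_{S',S'}(M)$ equals $d(\eta,(\eta_v))$ in $C_{S\cup T,S'}(M)$, with $\eta(I_v)\subset\F_\ell X_i$ for all $v\in T_i\setminus S'$.
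\end{lemma}
\begin{pf}
Let $\Gamma$ be the image of $g\mapsto(y(g),g|_\Omega)$. It is $(\g/\g_{>j})\rtimes\Gal(\Omega/K)$ in the first case and $\Gal(\Omega/K)$ in the second. In both cases the $X_i$ generate $M$ as a $\Gamma$-module.

Fix a nice $\delta_i\in\cD_i$, and use those $v\in T_i\setminus S'$ for which $\sigma_v$ maps to $(0,\delta_i|_\Omega)$. At these places $G_v$ acts on $X_i$ by $\chi$. By Fact \ref{PT}, it suffices to show that a class $\phi\in H^1(G_{S'},M^*)$ killed by all the resulting $\lambda_v$ is zero.

By Lemma \ref{places}, $\phi(g)(X_i)=0$ for every $g$ mapping to $(0,\delta_i|_\Omega)$. Taking differences, we see that the image of $\ker(G\to\Gamma)$ under $\phi$ annihilates every $X_i$. This image is a $\Gamma$-submodule, so it is zero. Hence $\phi\in H^1(\Gamma,M^*)$.

In the second case this group vanishes because $\ell\nmid|\Gamma|$. In the first case, for $1\le a\le j$,
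\[
H^1(\Gamma,\g_a^*)=\Hom_{\Gal(\Omega/K)}(\g_1,\g_a^*)=0,
\]
since $\delta_1$ acts on the two modules by the distinct scalars $\chi(\delta_1)$ and $\chi(\delta_1)^{1-a}$.
\end{pf}

\begin{prop}\label{newprime}
There is an approximate solution of level $N'$ that reduces to $\rho$ modulo $N$ and retains all the points already fixed.
\end{prop}
\begin{pf}
For $v\in S$, let $z_v:G_v\to\g$ be the cocycle of $s_{x_v}$ relative to $b$. We seek $Y=(y,(h_v)_{v\in S})$, with $y:G_{S\cup T}\to\g$ continuous and $h_v\in\g$, such that
\begin{equation}\label{system}
y(gg')=y(g)*g\,y(g'),\qquad y(g)=(-h_v)*z_v(g)*gh_v\quad(g\in G_v).
\end{equation}
We also require that the degree one part satisfy
\begin{equation}\label{type}
y_1(I_v)\subset\F_\ell X_i\qquad(v\in T_i).
\end{equation}

This will be enough. For $v\in T_i$, (\ref{acyclic}) shows that the class of $y|_{G_v}$ is determined by that of $y_1|_{G_v}$. The latter is determined by its restriction to inertia, because $\chi(\sigma_v)\ne1$ modulo $\ell$. So $y|_{G_v}$ comes from $P_i+\pi_v^m$ for all positive $m$ in one residue class modulo $\ell$. At the finitely many $v\in T$ where $y$ ramifies, choose $m$ highly divisible by all primes $\le B$. Then conclude as in Proposition \ref{deepen}.

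\medskip\noindent
{\it The obstruction polynomials.} Write $C^a_j=C^a_{S\cup T,S}(\g_j)$, and $Y=\sum Y_j$ with $Y_j\in C^1_j$. The degree $j$ part of (\ref{system}) has the form
\begin{equation}\label{layer}
dY_j=F_j(Y_1,\dots,Y_{j-1}).
\end{equation}
Give $Y_a$ weight $a$. Then $F_j$ is a polynomial map of weight at most $j$. Its part $\bar F_j$ of weight $j$ is the corresponding map for the {\it graded system}, obtained from (\ref{system}) by using the graded action and putting $z_v=0$. In either system, if the equations of degree less than $j$ hold, then the right side of (\ref{layer}) is the obstruction cocycle for the next layer.

Lemma \ref{span} with $j=1$ and $y=0$ gives a solution $Y_1^0$ of the first equation that satisfies (\ref{type}). Let $V$ be the space of cocycles in $C_1^1$ satisfying (\ref{type}). The functionals $\lambda_v$, $v\in T_i$, lie in a finite-dimensional space. Each linear relation among them gives an element of $V$, by Fact \ref{PT}(b) with $\zeta=0$. So $V$ has an infinite-dimensional subspace $V_i$ whose nonzero elements are unramified outside $S\cup T_i$ and ramified somewhere in $T_i$.

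For $j\ge2$, the space $Z_j$ of cocycles in $C^1_j$ and the space $W_j=H^2(C_j^\bullet)$ are finite, by (\ref{same}). Choose a linear map $p_j:C_j^2\to W_j$ sending each cocycle to its class. Choose also a linear map $e_j:C_j^2\to C_j^1$ such that $de_j$ is the identity on coboundaries. For $\xi\in V$ and $\theta=(\theta_j)\in\bigoplus_{j\ge2} Z_j$, define recursively
\[
Y_1=Y_1^0+\xi,\qquad Y_j=e_jF_j(Y_1,\dots,Y_{j-1})+\theta_j,
\]
\[
o_j(\xi,\theta)=p_jF_j(Y_1,\dots,Y_{j-1}).
\]
If $o_2,\dots,o_j$ vanish, then the first $j$ equations hold. Conversely, every solution of those equations with $Y_1\in Y_1^0+V$ has this form. Both statements remain true after extending scalars to $\F_\ell[\epsilon]/(\epsilon^2)$.

Define $\bar o_j$ in the same way for the graded system, with $Y_1=\xi$. It is homogeneous of weight $j$, where $\xi$ has weight $1$ and $\theta_a$ has weight $a$. It involves $\theta_a$ only for $a<j$. The form $\bar o_j(\xi,0)$ is the degree $j$ part of $o_j(\xi,0)$. We must find $\xi$ with $o_j(\xi,0)=0$ for $2\le j\le n$.

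\medskip\noindent
{\it The leading forms have infinite strength.} Let $\lambda$ be a nonzero functional on $W_j$. Suppose that
\[
\lambda\bar o_j(\xi,0)=\sum_{a=1}^hA_a(\xi)B_a(\xi),
\]
with $A_a$ and $B_a$ forms of positive degree on $V$. Consider the following finite collection of forms of positive degree:
\begin{itemize}
\item the $A_a$ and the $B_a$;
\item the coordinates of $\bar o_2(\xi,0),\dots,\bar o_j(\xi,0)$;
\item the partial derivatives of $\lambda\bar o_j$ with respect to $\theta$, taken at $\theta=0$.
\end{itemize}
They have a common zero $\xi=\xi_1+\dots+\xi_r$ with $0\ne\xi_i\in V_i$. To see this, split the forms into multihomogeneous parts and choose the $\xi_i$ in order. At the $i$th step, the Chevalley--Warning theorem gives a nonzero $\xi_i$ killing the parts whose last variable is $\xi_i$. By construction the whole differential of $\lambda\bar o_j$ vanishes at $(\xi,0)$.

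The point $(\xi,0)$ gives a solution $(y,(h_v))$ of the graded system modulo $\g_{>j}$. On $G_\Omega$ the map $y$ is a homomorphism. It is surjective, since inertia at a place where $\xi_i$ ramifies supplies $X_i$ modulo $\g_{>1}$. Let $S'$ consist of $S$ and the places where $y$ ramifies, and let $M$ be as in Lemma \ref{span}.

By (\ref{same}) we can choose a $2$-cocycle $\zeta$ of $C_{S',S'}(\g_j)$ with $\lambda[\zeta]\ne0$. View it as having values in $M$, and write $\zeta=d(\eta,(\eta_v))$ as in that lemma. The degree one part of $(\eta,(\eta_v))$ is a cocycle. It is locally a coboundary at $S'\setminus S$, and so it defines an element of $V$. Put
\[
y'=(\epsilon\eta)*y,\qquad h_v'=h_v*(\epsilon\eta_v)\quad(v\in S).
\]
Substitution in the graded system gives
\begin{align*}
y'(g)*g\,y'(g')&=\big(\epsilon\,d\eta(g,g')\big)*y'(gg'),\\
y'(g)&=\big(\epsilon(\eta-d\eta_v)(g)\big)*(-h_v')*gh_v'\qquad(g\in G_v).
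\end{align*}
The error is thus the central term $\epsilon\zeta$. So the equations of degree less than $j$ hold, while $dY_j'-\bar F_j(Y'_1,\dots,Y'_{j-1})=\epsilon\zeta$. We have found a tangent vector at $(\xi,0)$ along which $\lambda\bar o_j$ has derivative $-\lambda[\zeta]\neq0$. This is a contradiction.

\medskip\noindent
{\it Counting zeros.} Put $W=\bigoplus_{j=2}^nW_j$ and $\delta=1/|W|$. A form on a finite space has only finitely many expressions as a sum of $h$ products of forms of complementary degrees. By compactness, a form of infinite strength therefore has restrictions of arbitrarily large strength to finite-dimensional subspaces. Choose a finite-dimensional $V'\subset V$ on which $\lambda\bar o_j(\xi,0)$ has strength greater than $h(\ell,j,\delta)$, for all $j$ and all $\lambda\ne0$.

Let $(\lambda_2,\dots,\lambda_n)$ be a nonzero functional on $W$, and let $j$ be the last index with $\lambda_j\ne0$. The polynomial $\sum_a\lambda_ao_a(\xi,0)$ has degree $j$ and leading form $\lambda_j\bar o_j(\xi,0)$. By Fact \ref{bias}, its exponential mean on $V'$ has absolute value less than $\delta$. By orthogonality of characters, the proportion of $\xi\in V'$ at which all the $o_j(\xi,0)$ vanish is at least
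\[
\frac{1-(|W|-1)\delta}{|W|}>0 .
\]
Any such $\xi$ gives the required solution.
\end{pf}

\subsection{Application I}

We now prove the Main Theorem.

Add the witnesses to $S_0$, and choose a deep level $N$. This can be done at the outset, because $a_\ell$, $c_\ell$, $\beta_\ell$ and $B_0$ do not depend on the approximate solution. By weak approximation and Fact \ref{local}(c), there is a point $x\in U(K)$ whose section matches $s_{x_v}$ modulo $N$ for all $v\in S_0$. Its reduction modulo $N$ is an approximate solution with $S=S_0$.

Enumerate the places of $K$, and repeat the following round indefinitely.
\begin{itemize}
\item Add to $S$ the first place not yet in it.
\item Apply Proposition \ref{deepen} once for each prime $\ell\le B$.
\item Apply Proposition \ref{newprime}.
\end{itemize}
The level stays deep, every $k_\ell$ tends to infinity, and every place receives a point $x_v$ that is never changed afterwards.

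A step at $\ell$ preserves the section modulo $\Pi_\ell(k_\ell-c_\ell)$. So modulo each $\Pi_\ell(k)$ the sections are eventually constant. Their limits form a continuous section $s$ of $E$.

Fix $v$. For each level, the elements of $\Pi$ that conjugate $s|_{G_v}$ to $s_{x_v}$ modulo that level form a nonempty closed set. These sets decrease with the level, and $\Pi$ is compact. Hence $s|_{G_v}\sim s_{x_v}$. \hfill$\square$

\subsection{Application II}

Call a section of $E$ {\it geometric} if its image lies in a decomposition group above a point of $\PP^1(K)$, which may be a cusp.

\begin{cor}\label{false}
For all $K$, $U$ and $n$ as in the Main Theorem, $E$ has a continuum of conjugacy classes of non-geometric sections that come from points of $U$ at every place. In particular the $n$-nilpotent section conjecture fails for $U$, even for Selmer sections.
\end{cor}
\begin{pf}
Fix a finite place $v$, and let $L_v$ be a completion of $L$ above it. For distinct cusps $P',P''$, the unit $f=(t-P')/(t-P'')$ has a Kummer class on the preimage of $G_L$ in $E$. If $s|_{G_v}\sim s_{x_v}$, then the pullback of this class under $s$ localises to the class of $f(x_v)$. The group $L_v^*$ injects into its profinite completion, so the conjugacy class of $s$ determines $x_v$.

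Suppose that $s$ is geometric and attached to $P$. Choose $P'$ and $P''$ different from $P$. The same pullback is then the class of $f(P)$, and so $x_v=P$. It remains to apply the Main Theorem to each $x_v\in U(K_v)\setminus U(K)$.
\end{pf}

For a section $s$ and a level $N$, let $Y_N$ be the smooth projective curve attached to the open subgroup $N\,s(G)$ of $E$. It is geometrically connected over $K$. Over $\bar K$ it is the cover of $\PP^1$ with group $\Pi/N$.

\begin{cor}
For $s$ as in Corollary \ref{false}, every $Y_N$ has points over all completions of $K$, and $Y_N(K)$ is empty for all sufficiently small $N$.
\end{cor}
\begin{pf}
Each $x_v$ lifts to $Y_N(K_v)$. For small $N$ the genus is at least $2$, so $Y_N(K)$ is finite by Faltings's theorem. If all these sets were nonempty, their inverse limit would be nonempty. An element of that limit is a point of the tower whose decomposition group contains $s(G)$. Then $s$ would be geometric.
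\end{pf}

\subsection{Closing remarks}

The bound on the class is used twice. It bounds the precision lost in Proposition \ref{deepen}, and it bounds the degrees of the equations in Proposition \ref{newprime}. The sections obtained for different $n$ need not be compatible.

We have also fixed $U$. If one removes all closed points of the line, then the fields of definition of the cusps contain arbitrarily many roots of unity, and nice places are no longer available. Our argument therefore leaves the following open.

\begin{quest}
Does the class $n$ geometrically nilpotent quotient of the absolute Galois group of $K(t)$ have non-geometric Selmer sections for every $n$?
\end{quest}

\section*{References}

\noindent [B] Birch, B. J., {\it Forms in many variables}, Proc. Roy. Soc. London Ser. A 265 (1962), 245--263.

\vspace{3mm}
\noindent [BS] Betts, L. A., Stix, J., {\it Galois sections and $p$-adic period mappings}, Annals of Mathematics 201 (2025).

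\vspace{3mm}
\noindent [D] Deligne, P., {\it Le groupe fondamental de la droite projective moins trois points}, in Galois groups over $\Q$, MSRI Publ. 16, Springer, 1989, 79--297.

\vspace{3mm}
\noindent [FKP] Fakhruddin, N., Khare, C., Patrikis, S., {\it Relative deformation theory, relative Selmer groups, and lifting irreducible Galois representations}, Duke Math. J. 170 (2021), 3505--3599.

\vspace{3mm}
\noindent [GM] Grothendieck, A., Murre, J. P., {\it The tame fundamental group of a formal neighbourhood of a divisor with normal crossings on a scheme}, Lecture Notes in Math. 208, Springer, 1971.

\vspace{3mm}
\noindent [H] Hoshi, Y., {\it Existence of nongeometric pro-$p$ Galois sections of hyperbolic curves}, Publ. Res. Inst. Math. Sci. 46 (2010), 829--848.

\vspace{3mm}
\noindent [J] Janzer, O., {\it Polynomial bound for the partition rank vs the analytic rank of tensors}, Discrete Analysis (2020), Paper 7.

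\vspace{3mm}
\noindent [K] Kim, M., {\it The motivic fundamental group of $\PP^1\setminus\{0,1,\infty\}$ and the theorem of Siegel}, Invent. Math. 161 (2005), 629--656.

\vspace{3mm}
\noindent [KLR] Khare, C., Larsen, M., Ramakrishna, R., {\it Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. 127 (2005), 709--734.

\vspace{3mm}
\noindent [M] Mili\'cevi\'c, L., {\it Polynomial bound for partition rank in terms of analytic rank}, Geom. Funct. Anal. 29 (2019), 1503--1530.

\vspace{3mm}
\noindent [N] Nekov\'a\v r, J., {\it Selmer complexes}, Ast\'erisque 310 (2006).

\vspace{3mm}
\noindent [P] Pop, F., {\it On the birational $p$-adic section conjecture}, Compositio Math. 146 (2010), 621--637.

\vspace{3mm}
\noindent [R] Ramakrishna, R., {\it Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur}, Annals of Mathematics 156 (2002), 115--154.

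\vspace{3mm}
\noindent [Sa] Sa\"{\i}di, M., {\it Further examples of non-geometric sections of arithmetic fundamental groups}, arXiv:2109.14882.

\vspace{3mm}
\noindent [St] Stix, J., {\it On the birational section conjecture with local conditions}, Invent. Math. 199 (2015), 239--265.

\vspace{3mm}
\noindent [W] Wickelgren, K., {\it $3$-nilpotent obstructions to $\pi_1$ sections for $\PP^1_{\Q}-\{0,1,\infty\}$}, arXiv:1011.0655.

\end{document}
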